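\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\GR}{{\mathbb R}}
\newcommand{\GZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Invariant measures of AR iet]{The invariant measures of all Arnoux-Rauzy interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnoux, Cassaigne, Ferenczi and Hubert proved that almost every Arnoux-Rauzy interval exchange is uniquely ergodic and isomorphic to its coding on three letters. We prove that the isomorphism holds for every parameter and every ergodic measure, and that unique ergodicity is equivalent to the divergence of an explicit series, and also to the strong convergence of the Arnoux-Rauzy algorithm. The non uniquely ergodic parameters form a set of Hausdorff dimension exactly $3/2$, which is strictly less than the dimension of the Rauzy gasket. Finally, we settle a conjecture and two questions of these authors on weak mixing.
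\end{abstract}
\maketitle

To each point of the {\em Rauzy gasket} $\Gamma$, Arnoux and Rauzy \cite{ar} attached a symbolic system on three letters (AR3) and an exchange of six intervals on the circle (AR6), the first being a coding of the second. Much is known about the symbolic systems. They are all uniquely ergodic \cite{bos}; the Tribonacci one \cite{rau} and almost all the others \cite{bst} are isomorphic to rotations of the $2$-torus; some are weakly mixing \cite{cfm}. The coding may lose information, however: Dynnikov and Skripchenko \cite{ds}, working on Novikov's problem, found AR6 interval exchanges which are not uniquely ergodic.

Arnoux, Cassaigne, Ferenczi and Hubert \cite{acfh} studied this loss by means of an equivalent exchange of nine intervals (AR9). Their main theorem says that almost every AR9 or AR6 interval exchange is uniquely ergodic and isomorphic to its AR3 coding, and it follows from a sufficient condition on the {\em partial quotients} $k_n$ of the parameter. In the other direction, they obtain two ergodic measures, each isomorphic to the coding, when $\sum_n 1/k_n$ converges. By a different method, Dynnikov, Hubert and Skripchenko \cite{dhs} proved unique ergodicity whenever the directing word is recurrent, and showed that there are never more than two ergodic measures. To our knowledge, the parameters between these conditions have remained undecided, and the size of the exceptional set was not known.\\

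The present paper treats every parameter. The expansion of a point of $\Gamma$ is a sequence of rules of type $I$ or $II$, the $n$-th one having partial quotient $k_n$ (Section \ref{sgas}). Let $n_1<n_2<\dots$ be the indices of the rules of type $I$, and put
$$\Sigma=\sum_{i\geq 1}\frac1{k_{n_i+1}}.$$
In terms of the classical directing word on $\{1,2,3\}$, each occurrence of a word $xy^kz$ with $x,y,z$ distinct contributes $1/k$ to $\Sigma$.

\begin{theorem}\label{main}
Let $T$ be any AR9 or AR6 interval exchange.
\begin{itemize}
\item[(i)] If $\Sigma=+\infty$, then $T$ is uniquely ergodic.
\item[(ii)] If $\Sigma<+\infty$, then $T$ has exactly two ergodic invariant probabilities, and the normalized Lebesgue measure is their average.
\end{itemize}
In both cases, for every ergodic invariant probability, the coding map is a measure-theoretic isomorphism onto the AR3 system.
\end{theorem}

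The new part is case (ii). Indeed, the sufficient condition of \cite{acfh} turns out to be equivalent to $\Sigma=+\infty$ (Remark \ref{requiv}), so in case (i) we contribute only the simpler form of the condition and a short new proof. Case (ii) shows that this condition is necessary, and removes the word ``almost'' from the isomorphism theorem. It puts no restriction on the partial quotients other than the $k_{n_i+1}$, and this freedom makes the exceptional set large. Our second main result measures it.

\begin{theorem}\label{dim}
Let $\cN\subset\Gamma$ be the set of parameters for which the AR9 or AR6 interval exchange is not uniquely ergodic. In the projective plane,
$$\dim_H\cN=\frac32<\dim_H\Gamma .$$
\end{theorem}

For comparison, among all exchanges of $d\geq4$ intervals the non uniquely ergodic ones have codimension $1/2$, see \cite{cm}. Our proof of the equality in Theorem \ref{dim} is elementary. The strict inequality uses the formula for $\dim_H\Gamma$ due to Jurga \cite{ju} and to Jiao, Li, Pan and Xu \cite{jlpx}. The exponent $3/2$ already appears in \cite{jlpx}, where $\dim_H\Gamma\geq3/2$ is obtained from a reducible subsemigroup; our products of rules of type $II$ play a similar role. Numerical estimates put $\dim_H\Gamma$ between $1.7$ and $1.8$ \cite{dd}.

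The same tools give a diophantine meaning to the criterion.

\begin{theorem}\label{strong}
An AR9 or AR6 interval exchange is uniquely ergodic if and only if the Arnoux-Rauzy algorithm converges strongly at its parameter.
\end{theorem}

At the end of \cite{acfh} it is conjectured that the known sufficient conditions for weak mixing exclude unique ergodicity. The authors also ask for a weakly mixing AR9 which is uniquely ergodic, and for one which is not isomorphic to its coding.

\begin{corollary}\label{cwm}
The conjecture is true. Every weakly mixing AR9 or AR6 system is isomorphic to its AR3 coding. For a residual set of directing sequences, the AR9 and AR6 interval exchanges are both uniquely ergodic and weakly mixing.
\end{corollary}

Statements of \cite{acfh} are quoted with the numbering of its arXiv version.

\section{Basic definitions}

\subsection{The Rauzy gasket and partial quotients}\label{sgas}
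One step of the {\em Arnoux-Rauzy algorithm} replaces a triple $a>b>c>0$ by $(a-b-c,b,c)$, sorted in decreasing order. The step is labelled $III$, $II$ or $I$ according to whether $a-b-c$ comes first, second or third.

\begin{definition}
$\Gamma$ is the set of triples, up to scaling, for which all the iterates have distinct positive entries. The sequence of labels is the {\em directing sequence}.
\end{definition}

By \cite{ar} (see also \cite[Proposition 2.1]{dhs}), this gives a bijection between $\Gamma$ and the set of sequences in which $I$ occurs infinitely often.

\begin{definition}
We cut the directing sequence into words $III^{k-1}\,I$ and $III^{k-1}\,II$, $k\geq1$, called {\em rules} of type $I$ and of type $II$. The length $k_n$ of the $n$-th rule is the $n$-th {\em partial quotient}. The rules of type $I$ have indices $n_1<n_2<\dots$, and we put $n_0=0$.
\end{definition}

Throughout the paper {\em the index $n$ counts rules}, so our stage $n$ is the multiplicative time $m_n$ of \cite{acfh}. Let $v_n$ be the column vector $(a_n,b_n,c_n)$ obtained after $n$ rules, starting with $a_0+b_0+c_0=1$. Then $v_{n-1}=R_nv_n$, where
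\begin{equation}\label{eR}
R_n=\begin{pmatrix}k_n&k_n&1\\1&0&0\\0&1&0\end{pmatrix}\ \text{ in type $I$},\qquad
R_n=\begin{pmatrix}k_n&1&k_n\\1&0&0\\0&0&1\end{pmatrix}\ \text{ in type $II$}.
\end{equation}
In particular
\begin{equation}\label{ek}
k_{n+1}(b_n+c_n)<a_n<k_{n+1}(b_n+c_n)+b_n<3k_{n+1}b_n .
\end{equation}
We put $M_n=R_1\cdots R_n$ and $(h_{a,n},h_{b,n},h_{c,n})=(1,1,1)M_n$. Thus $a_nh_{a,n}+b_nh_{b,n}+c_nh_{c,n}=1$, and $a_n\to0$ because the integers $h_{a,n}$ increase strictly.

The following estimate is Lemma 7 of \cite{cfm} in the case of the heights.

\begin{lemma}\label{lrow}
If $(t_1,t_2,t_3)$ is $(h_{a,n},h_{b,n},h_{c,n})$ or the first row of $M_n$, then $t_2,t_3\leq 2t_1$.
\end{lemma}
\noindent{\bf Proof}\\
We add the inequality $|t_2-t_3|\leq t_1$ to the claim. All hold for $n=0$. After one more rule the first entry is $t_1'=kt_1+t_2$, and the others are $t_1$ and $kt_1+t_3$. Their difference is $(k-1)t_1+t_3\leq t'_1$, so the larger one is at most $t_1+t'_1\leq 2t'_1$. \qed

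\subsection{AR3 symbolic systems}
Let $\sigma_I$, $\sigma_{II}$, $\sigma_{III}$ be the substitutions sending the letters $(a,b,c)$ respectively to $(ab,ac,a)$, $(ab,a,ac)$, $(a,ab,ac)$.

\begin{definition}
The {\em AR3 system} with directing sequence $(r_m)$ is the shift $S$ on the set $Y_3\subset\{a,b,c\}^{\GZ}$ of sequences all of whose subwords occur in the words $\sigma_{r_1}\cdots\sigma_{r_m}(a)$, $m\geq1$.
\end{definition}

It is minimal, has $2t+1$ words of each length $t$ \cite{ar}, and carries a unique invariant probability $\mu$ \cite{bos}. One-sided sequences are used in \cite{acfh}. As the entropy is zero, forgetting the past is a measure-theoretic isomorphism, so Theorem \ref{main} does not depend on this choice.

\subsection{AR9 and AR6 interval exchanges}\label{siet}
\begin{definition}
Given $v_0\in\Gamma$, take nine half-open intervals with lengths
\begin{gather*}
|I_1|=a_0-c_0,\qquad |I_4|=a_0-b_0,\qquad |I_7|=b_0-c_0,\\
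|I_3|=|I_5|=b_0,\qquad |I_2|=|I_6|=|I_8|=|I_9|=c_0 .
\end{gather*}
The space $X_9$ is a disjoint union of three intervals of the line, made respectively of $I_7,I_8,I_9,I_1$, of $I_2,I_3$, and of $I_4,I_5,I_6$, in that order. The {\em AR9 interval exchange} $T$ translates each $I_i$ so that these three intervals are made of $TI_1,TI_2,TI_6,TI_7$, of $TI_5,TI_9$, and of $TI_8,TI_3,TI_4$, in that order. The orders are read either all from the left or all from the right.
\end{definition}

Let $\phi$ send $1,2,3,4$ to $a$, send $5,6,7$ to $b$, and send $8,9$ to $c$. The {\em coding map} $\pi$ is defined by $(\pi x)_t=\phi(i)$ if $T^tx\in I_i$. It takes its values in $Y_3$ \cite[Proposition 6]{acfh} and $\pi T=S\pi$. Hence $\pi$ sends every $T$-invariant probability to $\mu$. We denote by $\lambda$ the normalized Lebesgue measure on $X_9$.

The {\em AR6 interval exchange} acts on a circle made of three arcs of lengths $2a_0$, $2b_0$, $2c_0$: it swaps the two halves of each arc, then rotates by a half-turn. Gluing the three intervals of $X_9$ into a circle conjugates AR9 to AR6, and turns $\pi$ into the coding by the three arcs \cite[Proposition 5]{acfh}. So we need only consider AR9.

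\section{Dynamical properties}

\subsection{Rokhlin towers}
We take from \cite{acfh} the following description of the induction (Sections 3.2 and 3.3, Proposition 9 and Lemma 11 there).

\begin{proposition}[\cite{acfh}]\label{ptow}
For each $n\geq0$, $X_9$ is partitioned into nine Rokhlin towers $\tau_{i,n}$, with levels $T^tI_{i,n}$, $0\leq t<h_{\phi(i),n}$, where $I_{i,0}=I_i$. They have the following properties.
\begin{itemize}
\item The levels of $\tau_{i,n}$ are intervals, translates of $I_{i,n}$. The union of the nine bases decreases with $n$, and the map induced by $T$ on it is an AR9 interval exchange with parameter $v_n$ and intervals $I_{i,n}$.
\item For $\{i,j\}=\{2,3\}$, $\{5,6\}$ or $\{8,9\}$, the levels $T^tI_{i,n}$ and $T^tI_{j,n}$ are adjacent.
\item A point climbing $\tau_{i,n}$ climbs successively the towers of stage $n-1$ listed in this table, where $k=k_n$ and the row is given by the type of the $n$-th rule.
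\end{itemize}
$$\begin{array}{c|ccccccccc}
i&1&2&3&4&5&6&7&8&9\\ \hline
I&3\,4^{k-1}5&4^k5&4^k6&1^k7&1^k8&1^k9&2\,1^{k-1}9&2&3\\
II&1^k7&4^k6&4^k5&3\,4^{k-1}5&3&2&1&1^k9&1^k8
\end{array}$$
\end{proposition}

Merging, level by level, the towers whose indices have the same image by $\phi$, we get three towers $\tau_{a,n}$, $\tau_{b,n}$, $\tau_{c,n}$.

\begin{lemma}\label{llev}
Each level of $\tau_{a,n}$, $\tau_{b,n}$, $\tau_{c,n}$ is the preimage by $\pi$ of a finite union of cylinders. For every invariant probability $\nu$, these levels have measure $a_n$, $b_n$, $c_n$ respectively.
\end{lemma}
\noindent{\bf Proof}\\
The successive passages of an orbit through the three towers of stage $n$ form a two-sided sequence on $\{a,b,c\}$. By the table, the sequence of stage $n-1$ is the image of that of stage $n$ by $\sigma_{III}^{k_n-1}\sigma_I$ or $\sigma_{III}^{k_n-1}\sigma_{II}$. An image by one of $\sigma_I,\sigma_{II},\sigma_{III}$ is decoded uniquely and locally, by cutting before each $a$. Hence a bounded window of $\pi x$ determines which of the three towers of stage $n$ contains $x$, and at which level.

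As $\pi$ sends $\nu$ to $\mu$, the measure of a level does not depend on $\nu$, and we compute it with $\lambda$: the bases have total lengths $2a_n$, $2b_n$, $2c_n$, and $X_9$ has length $2$. \qed

\begin{lemma}\label{linj}
Suppose $\pi$ is injective on a Borel set $B$. Then at most one invariant probability $\nu$ satisfies $\nu(B)=1$. For such a $\nu$, $\pi$ is an isomorphism from $(X_9,T,\nu)$ to $(Y_3,S,\mu)$, and in particular $\nu$ is ergodic.
\end{lemma}
\noindent{\bf Proof}\\
For a Borel set $E\subset B$, the set $\pi E$ is Borel by the Lusin-Souslin theorem, and $\nu(E)=\nu(\pi^{-1}\pi E)=\mu(\pi E)$. \qed

\subsection{Isomorphism}
We say that two indices are {\em close} if they are equal or form one of the pairs $\{2,3\}$, $\{5,6\}$, $\{8,9\}$. This is an equivalence relation. We shall count the levels on which the coding fails to determine the class of the tower of a fixed earlier stage.

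\begin{proposition}\label{pdiv}
If $\Sigma=+\infty$, then $\pi$ is injective on a Borel set which has full measure for every invariant probability.
\end{proposition}
\noindent{\bf Proof}\\
Fix $N$. For $n\geq N$ and $\phi(i)=\phi(j)$, let $d_n(i,j)$ be the number of $0\leq t<h_{\phi(i),n}$ such that $T^tI_{i,n}$ and $T^tI_{j,n}$ lie in towers of stage $N$ whose indices are not close. If $i_1\dots i_l$ and $j_1\dots j_l$ are the words of the table for $i$ and $j$, they have the same image by $\phi$, and so
$$d_n(i,j)=d_{n-1}(i_1,j_1)+\dots+d_{n-1}(i_l,j_l)\qquad(n>N).$$
Close indices have words which are close letter by letter. By induction $d_n$ vanishes on close indices, and by the triangle inequality it depends only on the classes. Four numbers remain:
$$\alpha_n=d_n(1,2),\qquad\beta_n=d_n(1,4),\qquad\gamma_n=d_n(2,4),\qquad\delta_n=d_n(5,7).$$
For both types of rule, the table gives
\begin{gather*}
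\{\alpha_n,\gamma_n\}=\{\gamma_{n-1},\ k_n\beta_{n-1}+\delta_{n-1}\},\\
\beta_n=\alpha_{n-1}+(k_n-1)\beta_{n-1}+\delta_{n-1},\qquad \delta_n=\alpha_{n-1}.
\end{gather*}
Let $u_n=\max(\alpha_n,\beta_n,\gamma_n)$. For $n>N$ we get
$$u_n\leq k_nu_{n-1}+\delta_{n-1},\qquad \delta_n\leq u_{n-1},\qquad \delta_n\leq\beta_n\leq u_n,$$
and therefore $u_n\leq(k_n+1)u_{n-1}$ for $n\geq N+2$.\\

Put $W_n=a_nu_n+b_n\delta_n$ and $L_n=W_{n-1}-W_n$. Since $a_n=b_{n-1}$, we have $W_n\leq(k_na_n+b_n)u_{n-1}+b_{n-1}\delta_{n-1}$. Thus by \eqref{eR}
$$L_n\geq(a_{n-1}-k_na_n-b_n)u_{n-1}=
\begin{cases}\big((k_n-1)b_n+c_n\big)u_{n-1}&\text{in type $I$,}\\ k_nc_nu_{n-1}&\text{in type $II$.}\end{cases}$$
So $W_n$ decreases to a limit $W\geq0$, and $\sum L_n<+\infty$. In both types $L_n\geq k_nc_nu_{n-1}\geq c_nu_n/2$ for $n\geq N+2$.

Suppose $n\geq N+3$ and the $n$-th rule has type $I$. Then $b_n=c_{n-1}$, and
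$$b_nu_n\leq(k_n-1)b_nu_{n-1}+2c_{n-1}u_{n-1}\leq L_n+4L_{n-1}.$$
On the other hand $W\leq(a_n+b_n)u_n\leq4k_{n+1}b_nu_n$ by \eqref{ek}. Hence $\sum_iW/k_{n_i+1}$ converges, and $W=0$.\\

Let $Z_{N,n}$ be the union of the levels of $\tau_{a,n}$, $\tau_{b,n}$, $\tau_{c,n}$ which meet two towers of stage $N$ whose indices are not close. By Lemma \ref{llev}, for any invariant probability $\nu$,
$$\nu(Z_{N,n})\leq a_n(\alpha_n+\beta_n+\gamma_n)+b_n\delta_n\leq3W_n\longrightarrow0 .$$
So $Z=\bigcup_N\bigcap_{n\geq N}Z_{N,n}$ is $\nu$-null.

Let $x\neq x'$ with $\pi x=\pi x'$. By Lemma \ref{llev}, at each stage $n$ they lie in a same level of $\tau_{a,n}$, $\tau_{b,n}$ or $\tau_{c,n}$. Choose $N$ with $2a_N<|x-x'|$. The towers of stage $N$ containing $x$ and $x'$ cannot have close indices, for then $x$ and $x'$ would lie in equal or adjacent intervals of length at most $a_N$. Thus $x\in Z$, and $\pi$ is injective outside $Z$. \qed\\

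With Lemma \ref{linj}, this proves Theorem \ref{main} in case (i).

\begin{remark}\label{requiv}
The hypothesis of Proposition 16 and Theorem 17 of \cite{acfh} is $\sum\xi_n=+\infty$. Here $\xi_n=1/k_{n+2}$ if rule $n+1$ has type $I$ and $k_{n+1}\geq2$; otherwise $\xi_n=1/(3^lk_{n+2}\cdots k_{n+l+1})$, where $n+l$ is the first index of type $I$ after $n+1$. This hypothesis is equivalent to $\Sigma=+\infty$. Indeed, the terms of the first kind with $n+1=n_i$ and of the second kind with $n+l=n_i$ add up to at most $2/k_{n_i+1}$. Conversely, let $n_i\geq2$. If $k_{n_i}\geq2$ then $\xi_{n_i-1}=1/k_{n_i+1}$, and if $k_{n_i}=1$ then $\xi_{n_i-2}$ is $1$ or $1/(9k_{n_i+1})$.
\end{remark}

\subsection{Non unique ergodicity}
Theorem 20 of \cite{acfh} rests on the fact that, if $\sum1/k_n<+\infty$, the towers $\tau_{1,n}$ and $\tau_{4,n}$ fill most of the space at every late stage. We keep these two towers, but under our hypothesis they need only dominate at the stages $n_i$, between which there may be arbitrarily many rules with small partial quotients. We cross these gaps with a partition into two sets which the rules of type $II$ preserve exactly.

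\begin{proposition}\label{pconv}
If $\Sigma<+\infty$, there are disjoint Borel sets $X^+$ and $X^-$, with $\lambda(X^\pm)=1/2$, on each of which $\pi$ is injective. For every invariant probability $\nu$, they are invariant modulo $\nu$ and $\nu(X^+\cup X^-)=1$.
\end{proposition}
\noindent{\bf Proof}\\
Let $\varepsilon_n=1$ on the towers $\tau_{i,n}$ with $i\in\{1,7,8,9\}$, and $\varepsilon_n=-1$ on those with $i\in\{2,3,4,5,6\}$. Let $V_n=\tau_{1,n}\cup\tau_{4,n}$. The table shows that $\varepsilon_n=\varepsilon_{n-1}$ everywhere if the $n$-th rule has type $II$, and that $\varepsilon_n=-\varepsilon_{n-1}$ on $V_n$ if it has type $I$. Therefore
\begin{equation}\label{esign}
(-1)^i\varepsilon_{n_i}=(-1)^{i-1}\varepsilon_{n_{i-1}}\quad\text{on }V_{n_i}.
\end{equation}

Let $\nu$ be an invariant probability. The induced map of stage $n$ sends $I_{5,n}\cup I_{9,n}$ onto $I_{2,n}\cup I_{3,n}$, so by Lemma \ref{llev} the latter set has measure at most $b_n+c_n$. By Lemma \ref{lrow} and \eqref{ek},
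\begin{equation}\label{eV}
1-\nu(V_n)\leq(b_n+c_n)h_{a,n}+b_nh_{b,n}+c_nh_{c,n}\leq3(b_n+c_n)h_{a,n}\leq\frac3{k_{n+1}} .
\end{equation}
Define $X^\pm$ as the set of $x$ such that, for all large $i$, $x\in V_{n_i}$ and $(-1)^i\varepsilon_{n_i}(x)=\pm1$. By \eqref{eV} and the Borel-Cantelli lemma, $\nu$-almost every $x$ is in $V_{n_i}$ for all large $i$. By \eqref{esign}, such an $x$ is in $X^+\cup X^-$.

The points $x$ and $Tx$ are in the same tower of stage $n$ unless $Tx$ is in a base. The unions of the bases decrease, and their measure $a_n+b_n+c_n$ tends to $0$. So $X^+$ and $X^-$ are invariant modulo $\nu$.

Let $x,x'$ be both in $X^+$ or both in $X^-$, with $\pi x=\pi x'$. For large $i$ they are in $V_{n_i}$ and give the same value to $\varepsilon_{n_i}$, so they are in the same tower $\tau_{1,n_i}$ or $\tau_{4,n_i}$. By Lemma \ref{llev} they are in the same level of it. Thus $|x-x'|\leq a_{n_i}$ for all large $i$, and $x=x'$.

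Finally $\lambda(\tau_{1,n})-\lambda(\tau_{4,n})=(b_n-c_n)h_{a,n}/2$ lies between $0$ and $1/k_{n+1}$. With \eqref{eV}, this gives $\int\varepsilon_{n_i}d\lambda\to0$. By dominated convergence $\lambda(X^+)=\lambda(X^-)$. \qed\\

The measures $\nu^\pm=2\lambda|_{X^\pm}$ are thus invariant probabilities, with average $\lambda$. By Lemma \ref{linj}, they are ergodic, $\pi$ is an isomorphism for each of them, and the restriction to $X^\pm$ of any invariant probability is a multiple of $\nu^\pm$. Theorem \ref{main} is proved.

For instance, if $n_i=2^i$ and all partial quotients other than the $k_{n_i+1}$ equal $1$, then $T$ is uniquely ergodic for $k_{n_i+1}=i$, and is not for $k_{n_i+1}=i^2$.

\section{Diophantine properties}

\subsection{Linear forms}
For a row vector $\ell$, let $\osc(\ell)$ be its largest entry minus its smallest entry. The next lemma is a form of the non-expansion argument of Avila and Delecroix \cite{ad}, see also \cite{dhes}.

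\begin{lemma}\label{losc}
Let $M$ be a product of matrices \eqref{eR}. If $\ell My=0$ for some nonzero vector $y\geq0$, then $\|\ell M\|_\infty\leq\osc(\ell M)\leq\osc(\ell)$.
\end{lemma}
\noindent{\bf Proof}\\
Right multiplication by $M$ is a succession of maps $(e,f,g)\mapsto(e,e+f,e+g)$ and of permutations. Each intermediate row annihilates a nonzero nonnegative vector, so $0$ lies between its extreme entries. This gives the first inequality, and also $\osc(e,e+f,e+g)=\osc(0,f,g)\leq\osc(e,f,g)$. \qed\\

Given $\ell$ with $\ell v_0=0$, we write $\ell M_n=(e_n,f_n,g_n)$ and $\kappa_n=e_n+f_n-g_n$. By \eqref{eR}, $\kappa_{n-1}=\kappa_n$ in type $II$ and $\kappa_{n-1}=2e_n-\kappa_n$ in type $I$. Hence
\begin{equation}\label{ekappa}
\kappa_{n_{i-1}}=2e_{n_i}-\kappa_{n_i}.
\end{equation}
From $e_na_n+f_nb_n+g_nc_n=0$ and \eqref{ek}, we also get
\begin{equation}\label{ee}
|e_n|\leq\max(|f_n|,|g_n|)/k_{n+1}.
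\end{equation}

\subsection{Blocks}
\begin{definition}
A {\em block} is a possibly empty sequence of rules of type $II$ followed by one rule of type $I$; we use the same name for the product $G$ of their matrices. If its partial quotients are $t_1,\dots,t_l$, its {\em head} is $t_1$ and its {\em fraction} is the continued fraction $p/q=[0;t_1,\dots,t_l]$, in lowest terms.
\end{definition}

The points of $\Gamma$ correspond to arbitrary infinite sequences of blocks, the $i$-th block having head $k_{n_{i-1}+1}$. A rational number in $(0,1]$ is the fraction of at most two blocks. Their heads are at most $q/p$, and the one given by the Euclidean algorithm has head $\lfloor q/p\rfloor$.

The two matrices \eqref{eR} differ by the exchange of their last two columns. Thus
\begin{equation}\label{eG}
G=\begin{pmatrix}q&*&\bar q\\p&*&\bar p\\0&1&0\end{pmatrix},\qquad\text{where}\quad
\begin{pmatrix}q&\bar q\\p&\bar p\end{pmatrix}=\begin{pmatrix}t_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}t_l&1\\1&0\end{pmatrix}.
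\end{equation}
We have $\bar q\leq q$ and $|q\bar p-p\bar q|=1$.

The following lower bound depends only on the heads of the blocks. It will be used three times.

\begin{lemma}\label{lpers}
Suppose $k_{n_i+1}\geq20$ for all $i\geq0$, and take $\ell=(-b_0/a_0,1,0)$. Then for all $j\geq0$,
$$|e_{n_j}|\leq\frac{|f_{n_j}|}{20}\qquad\text{and}\qquad|f_{n_j}|\geq\frac12\prod_{i=1}^j\Big(1+\frac3{k_{n_i+1}}\Big)^{-1}.$$
\end{lemma}
\noindent{\bf Proof}\\
We show by induction that $|g_{n_j}|\leq|f_{n_j}|/4$, which is clear for $j=0$. By \eqref{ee}, this inequality implies the first assertion, and also
\begin{equation}\label{ecomp}
0.7\,|f_{n_j}|\leq|\kappa_{n_j}|\leq1.3\,|f_{n_j}| .
\end{equation}
Write $e,f,g,\kappa$ for the values at stage $n_{j-1}$, and $e',f',g',\kappa'$ for those at stage $n_j$. Let $m=\max(|f'|,|g'|)$. Then $|e'|\leq m/20$, and $m>0$ since the row is not zero. By \eqref{ekappa}, $|\kappa|=|e'-f'+g'|\leq2.05\,m$, so $|f|\leq3m$ by the induction hypothesis.

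By \eqref{eG} for the $j$-th block, $e'=qe+pf$ and $g'=\bar qe+\bar pf$. Thus $|qg'-\bar qe'|=|f|$, and as $q\geq20$,
$$|g'|\leq|e'|+|f|/q\leq m/5 .$$
Hence $m=|f'|$, and the induction is complete.

Now \eqref{ekappa}, \eqref{ee} and \eqref{ecomp} give $|\kappa|\leq|\kappa'|+2|f'|/k_{n_j+1}\leq(1+3/k_{n_j+1})|\kappa'|$. We multiply these inequalities and use \eqref{ecomp} at both ends, with $f_0=1$ and $0.7/1.3>1/2$. \qed

\subsection{Strong convergence}
\begin{definition}
The algorithm {\em converges strongly} at $v_0$ if the distances from the three columns of $M_n$ to the line $\GR v_0$ tend to $0$; equivalently, if $\ell M_n\to0$ whenever $\ell v_0=0$.
\end{definition}

\noindent{\bf Proof of Theorem \ref{strong}}\\
Suppose $\Sigma<+\infty$. For large $i$, Lemma \ref{lpers} applies to the parameter $v_{n_i}$, and the infinite product converges. So there is a row $\ell'$ with $\ell'v_{n_i}=0$ such that $\ell'R_{n_i+1}\cdots R_n$ does not tend to $0$. The row $\ell=\ell'M_{n_i}^{-1}$ shows that the convergence is not strong.

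Conversely, suppose that $\ell v_0=0$ and $\ell M_n\not\to0$. By Lemma \ref{losc}, the rows $\ell M_n$ are bounded and $\osc(\ell M_n)$ decreases to some $D>0$. We use the quadratic form $e^2+f^2+g^2-2ef-2eg-2fg$ from the proof of \cite[Proposition 2.1]{dhs}. It decreases by $4e^2$ under $(e,f,g)\mapsto(e,e+f,e+g)$, hence by $4k_{n+1}e_n^2$ from stage $n$ to stage $n+1$. As it stays bounded, $e_n\to0$.

Let $n=n_i$ and $i\to+\infty$. Then $g_n=e_{n-1}\to0$, so $|f_n|\to D$ and $\kappa_n-f_n\to0$. Also $k_{n+1}e_n+f_n=e_{n+1}\to0$. Thus for large $i$, $e_n$ and $\kappa_n$ have opposite signs, and $|e_n|\geq D/(2k_{n+1})$. By \eqref{ekappa},
$$|\kappa_{n_{i-1}}|-|\kappa_{n_i}|=2|e_{n_i}|\geq D/k_{n_i+1}.$$
Summing, we get $\Sigma<+\infty$. We conclude by Theorem \ref{main}. \qed

\section{Hausdorff dimension}

\subsection{Triangles}
We use the chart $[(a,b,c)]=(b/a,c/a)=(\xi,\eta)$. The cone $a\geq b\geq c\geq0$ is spanned by the columns $w_1=(1,0,0)$, $w_2=(1,1,0)$, $w_3=(1,1,1)$, and the matrices \eqref{eR} map it into itself. For a product $M$ of these matrices, let $\Delta_M$ be the triangle with vertices $[Mw_1],[Mw_2],[Mw_3]$, and let $H(M)$ be the upper left entry of $M$.

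The triangle $\Delta_M$ contains the points of $\Gamma$ whose expansion begins with the rules forming $M$. Conversely, by \eqref{eR}, the algorithm applied to any interior point of $\Delta_M$ begins with these rules. If $M$ is a product of blocks with denominators $q_1,\dots,q_j$, then \eqref{eG} and Lemma \ref{lrow} give
\begin{equation}\label{eH}
q_1\cdots q_j\leq H(M)\leq3^jq_1\cdots q_j .
\end{equation}

\begin{lemma}\label{ltri}
Let $H=H(M)$. The triangle $\Delta_M$ has diameter at most $9/H$, and area between $1/(30H^3)$ and $1/(2H^3)$.
\end{lemma}
\noindent{\bf Proof}\\
By Lemma \ref{lrow}, the first coordinates of $Mw_1$, $Mw_2$, $Mw_3$ are at least $H$, and at most $H$, $3H$, $5H$ respectively. As $|\det M|=1$, the area is the inverse of twice their product.

Let $(\xi,\eta)=[My]$ and $(\xi',\eta')=[My']$, where $y$ and $y'$ are in the cone and have first coordinate $1$. Lemma \ref{losc} applies to $\ell=(-\xi,1,0)$, whose oscillation is at most $2$. So $|\xi'-\xi|\leq|\ell My'|/H\leq6/H$. In the same way $|\eta'-\eta|\leq6/H$. \qed

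\subsection{The upper bound}
\begin{proposition}\label{pup}
The set of points of $\Gamma$ such that $k_{n_i+1}\to+\infty$ has Hausdorff dimension at most $3/2$. In particular $\dim_H\cN\leq3/2$.
\end{proposition}
\noindent{\bf Proof}\\
Fix $s>3/2$. For $K\geq2$, let $\Gamma_K$ be the set of points all of whose blocks have head at least $K$. The set in the statement is covered by countably many Lipschitz images of $\Gamma_K$, namely its images by finite products of blocks. So it is enough to find $K$ with $\dim_H\Gamma_K\leq s$.

A convex set of area $A$ and diameter $d$ meets $O(A/r^2+d/r+1)$ squares of a grid of mesh $r$. By Lemma \ref{ltri}, $\Delta_M$ is thus covered by $O(H)$ squares of side $H^{-2}$. Do this for all products $M$ of $j$ blocks with heads at least $K$. By \eqref{eH}, we obtain a cover of $\Gamma_K$ by squares of side at most $K^{-2j}$.

At most $2q/K$ of these blocks have denominator $q$. By \eqref{eH} again, the sum of the $s$-th powers of the sides is at most a constant times
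$$\sum_MH(M)^{1-2s}\leq\Big(\frac2K\sum_{q\geq1}q^{2-2s}\Big)^j .$$
The series converges since $s>3/2$. For $K$ large, the right side tends to $0$ as $j\to+\infty$. \qed

\subsection{The lower bound}
We shall choose blocks at random, with denominators growing much faster than the heads need to. A small disc then determines a first group of blocks completely. For each block of a second group it determines, up to a bounded ambiguity, the numerator once the denominator is known.

\begin{proposition}\label{plow}
$\dim_H\cN\geq3/2$.
\end{proposition}
\noindent{\bf Proof}\\
For $i\geq1$ let $Q_i=20\,i^22^i$. Let $\cG_i$ be the set of blocks given by the Euclidean algorithm for the fractions $p/q$ with
$$1\leq p\leq2^i,\qquad Q_i<q\leq2Q_i,\qquad q\text{ prime}.$$
Their heads lie between $20i^2$ and $2Q_i$. Let $F$ be the set of points of $\Gamma$ whose $i$-th block is in $\cG_i$ for all $i$. By Theorem \ref{main}, $F\subset\cN$. Let $\rho$ be the probability on $F$ for which the blocks are independent and uniformly distributed.

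By Chebyshev's estimates for primes, $\prod_{i\leq j}\#\cG_i=2^{j^2+o(j^2)}$. By \eqref{eH}, the product $M$ of the first $j$ blocks of a point of $F$ satisfies
$$H(M)\leq H_j:=\prod_{i\leq j}6Q_i=2^{j^2/2+o(j^2)}.$$

\noindent{\em Separation.} Let $[v_0]\in F$ and $M=M_{n_j}$, and write $v_{n_j}=(a,b,c)$, $v_{n_{j+1}}=(a',b',c')$. By \eqref{eG} and Lemma \ref{lrow}, we have $c=b'$, $b\geq a'$ and $a\leq10Q_{j+1}a'$. By \eqref{ek}, we have $a\geq20b$ and $20b'\leq a'\leq6Q_{j+2}b'$. So the three coefficients in
$$v_{n_j}=(a-b)w_1+(b-c)w_2+cw_3,$$
whose sum is $a$, are at least $c\geq a/(60Q_{j+1}Q_{j+2})$. The first coordinates of the $Mw_t$ are within a factor $5$ of each other. Hence the barycentric coordinates of $[v_0]$ in $\Delta_M$ are at least $1/(300Q_{j+1}Q_{j+2})$.

By Lemma \ref{ltri}, the altitudes of $\Delta_M$ are at least $1/(135H_j^2)$. So the distance from $[v_0]$ to the boundary of $\Delta_M$ is at least
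$$\theta_j:=\frac1{40500\,Q_{j+1}Q_{j+2}H_j^2}=2^{-j^2+o(j^2)}.$$
Consequently, two points of $F$ at distance less than $\theta_j$ have the same first $j$ blocks.\\

\noindent{\em Branching.} Let $U\subset F$ have diameter at most $r$, and let $i$ satisfy $rH_i\leq1$. Fix $(\xi,\eta)\in U$, let $M$ be the product of its first $i-1$ blocks, and put $(e,f,g)=(-\xi,1,0)M$. By Lemma \ref{lpers}, $|f|\geq\frac12\prod_{t\geq2}(1+\frac3{20t^2})^{-1}\geq\frac14$.

Let $(\xi',\eta')\in U$ have the same first $i-1$ blocks, followed by a block $G$ with fraction $p/q$. By Lemma \ref{losc}, the first entry of $(-\xi',1,0)MG$ has modulus at most $2$. The first entry of $(-\xi,1,0)MG$ is $qe+pf$, and the two differ by $|\xi-\xi'|H(MG)\leq1$. Therefore
$$|qe+pf|\leq3 .$$
For each $q$ this leaves at most $25$ values of $p$. Thus, once the first $i-1$ blocks are fixed, the $i$-th blocks of points of $U$ form a proportion at most $25\cdot2^{-i}$ of $\cG_i$.\\

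\noindent{\em Conclusion.} Let $U$ be a Borel subset of $F$ of diameter at most $r=2^{-L}$, with $L$ large. Let $j$ be the largest integer with $\theta_j>r$, and $j'$ the largest with $rH_{j'}\leq1$. Then $j^2=L+o(L)$ and $j'^2=2L+o(L)$. The two previous steps give
$$\rho(U)\leq\prod_{i\leq j}\frac1{\#\cG_i}\prod_{j<i\leq j'}\frac{25}{2^i}=2^{-j^2-(j'^2-j^2)/2+o(L)}=r^{3/2+o(1)},$$
uniformly in $U$. By the mass distribution principle, $\dim_HF\geq3/2$. \qed

\subsection{Comparison with the whole gasket}
For $t=1,2,3$, let $A_t$ be the identity matrix with its $t$-th row replaced by $(1,1,1)$. Let $\chi_1\geq\chi_2\geq\chi_3$ denote singular values. By \cite[Theorem 1.1]{ju}, proved independently in \cite{jlpx}, the Hausdorff dimension of the projective attractor of $A_1,A_2,A_3$ is the infimum of the $s$ for which
\begin{equation}\label{ezeta}
\sum_A\frac{\chi_2(A)}{\chi_1(A)}\Big(\frac{\chi_3(A)}{\chi_1(A)}\Big)^{s-1}<+\infty,
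\end{equation}
where $A$ runs over the finite products of the $A_t$. This attractor is the union of six copies of $\Gamma$ and of countably many segments \cite[Proposition 2.1]{dhs}.

\begin{proposition}\label{pgas}
$\dim_H\Gamma>3/2$.
\end{proposition}
\noindent{\bf Proof}\\
The terms of \eqref{ezeta} do not increase with $s$, so we need only show that the series diverges for some $s>3/2$. Let $M=(m_{tt'})$ be a product of $j$ blocks with heads at least $20$ and denominators $q_1,\dots,q_j$, and let $H=H(M)$. One step of the algorithm has for matrix $A_1$ times a permutation matrix. So $M$ is a product $A$ of the $A_t$, times a permutation matrix, and has the same singular values as $A$. Distinct $j$-tuples of blocks give distinct triangles, so for fixed $j$ each $A$ is obtained at most six times.

Continue $M$ by blocks with heads at least $20$, and let $(e,f,g)=\ell M$ be as in Lemma \ref{lpers}. By that lemma and Lemma \ref{lrow},
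$$\chi_1\chi_2\geq|m_{11}m_{22}-m_{12}m_{21}|=|m_{11}f-m_{12}e|\geq0.9\,H|f|\geq2^{-j-2}H .$$
The row sums of $M$ are the coordinates of $Mw_3$, which are at most $5H$; so $\chi_1\leq9H$. As $\chi_1\chi_2\chi_3=1$, the corresponding term of \eqref{ezeta} is $(\chi_1\chi_2)^{2-s}\chi_1^{-1-s}$. For $3/2\leq s\leq2$ it is at least $C2^{-j}H^{1-2s}$, with an absolute constant $C>0$. By \eqref{eH}, for every $j$ the series \eqref{ezeta} is at least
$$\frac C6\Big(\frac1{54}\sum_Gq^{1-2s}\Big)^j,$$
where $G$ runs over the blocks with head at least $20$ and $q$ is the denominator of $G$.

For $s=3/2$ the inner sum is at least $\sum_{q\text{ prime}}\lfloor q/20\rfloor q^{-2}=+\infty$. By monotone convergence it exceeds $54$ for some $s>3/2$, and then \eqref{ezeta} diverges. \qed\\

Propositions \ref{pup}, \ref{plow} and \ref{pgas} together give Theorem \ref{dim}.

\section{Weak mixing}
By Theorem 2 of \cite{cfm}, an AR3 system is weakly mixing if
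\begin{equation}\label{ewm}
k_{n_i+2}\text{ is unbounded},\qquad\sum_i\frac1{k_{n_i+1}}<+\infty,\qquad\sum_i\frac1{k_{n_i}}<+\infty .
\end{equation}
These are the conditions which \cite{acfh} conjectures to be incompatible with unique ergodicity. The second one is $\Sigma<+\infty$, so the conjecture follows from Theorem \ref{main}. A weakly mixing measure is ergodic, so Theorem \ref{main} also gives the second assertion of Corollary \ref{cwm}. The last one comes from a category argument of the classical Halmos type.

\begin{proposition}\label{pwm}
The directing sequences for which $T$ is uniquely ergodic and weakly mixing form a dense $G_\delta$ set for the product topology.
\end{proposition}
\noindent{\bf Proof}\\
The directing sequences $r=(r_m)$ form a $G_\delta$ subset of a compact metric space, hence a Baire space. The partial sums of $\Sigma$ are locally constant on it, so $\{\Sigma=+\infty\}$ is a $G_\delta$. It is dense, as it contains the sequences which are eventually equal to $I$. By Theorem \ref{main}, it remains to show that weak mixing of the AR3 system defines a dense $G_\delta$. Density holds because any finite sequence of rules, continued by rules of type $I$ with $k_n=n^2$, satisfies \eqref{ewm}.

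Let $\mu_r$ be the invariant probability of the AR3 system directed by $r$, seen as a measure on $\{a,b,c\}^{\GZ}$. We claim it depends continuously on $r$. Given $t$, by minimality the $2t+1$ words of length $t$ of this system all occur in some $\sigma_{r_1}\cdots\sigma_{r_m}(a)$. If $r'$ begins with $r_1\dots r_m$, its system contains these words, and thus has no other word of length $t$. So any weak limit of $\mu_{r'}$ as $r'\to r$ is an invariant probability on the system directed by $r$, and equals $\mu_r$.

For each cylinder $C$, the functions
$$\Phi_{C,t}(r)=\frac1t\sum_{u=0}^{t-1}\big|\mu_r(C\cap S^{-u}C)-\mu_r(C)^2\big|^2$$
are therefore continuous. By Wiener's lemma, as $t\to+\infty$ they converge to the sum of the squared masses of the atoms of the spectral measure of $1_C-\mu_r(C)$. So weak mixing is equivalent to $\liminf_t\Phi_{C,t}(r)=0$ for every $C$, which is a $G_\delta$ condition. \qed\\

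Corollary \ref{cwm} is proved. The systems of Proposition \ref{pwm} have $\Sigma=+\infty$, so the conditions \eqref{ewm} are not necessary for weak mixing, a point also left open in \cite{acfh}. The argument does not produce an explicit sequence, and we have no necessary and sufficient condition for weak mixing. By Theorem \ref{main}, that question now concerns the three-letter systems alone.

\end{document}
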